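# A short proof of the oracle inequality for $Q$-aggregation of affine estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Rigollet, Xia and Zhang [DRXZ14] showed that $Q$-aggregation of affine estimators satisfies sharp oracle inequalities in deviation and in expectation. We give a short, self-contained proof. The exponential of the noise term is a ratio of two Gaussian densities, so one affine change of variables computes its expectation, and no concentration inequality for quadratic forms is needed. The proof covers the same estimator and lowers the admissible temperature by a factor of at least four. We also settle an ambiguity in the original statement. The deviation bound holds for each fixed comparator, whereas a comparator chosen after seeing the data costs an additional term, which we show to be necessary.

## 1. Introduction

The Gaussian Mean Model (GMM) asks for an estimate of $\mu\in\mathbb R^n$ from one observation $Y\sim\mathcal N(\mu,\sigma^2I_n)$, with $\sigma^2$ known. In *model selection aggregation*, candidates $\hat\mu_1,\dots,\hat\mu_M$ and a prior $\pi$ on them are given, and one seeks a combination that is nearly as accurate as the best candidate. For deterministic candidates, $Q$-aggregation [Rig12, DRZ12] achieves this with high probability. The only probabilistic input is then the Laplace transform of a linear function of the noise.

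Affine candidates $\hat\mu_j=A_jY+b_j$ depend on the data used to combine them. Leung and Barron [LB06] and Dalalyan and Salmon [DS12] obtained bounds in expectation for exponential weights, the former for projections. Dai, Rigollet, Xia and Zhang [DRXZ14] proved that, at a large enough temperature $\lambda$, a $Q$-aggregate $\hat\mu^Q$ satisfies, for each $j$ and with probability at least $1-\delta$,
$$
\|\hat\mu^Q-\mu\|^2\le\|\hat\mu_j-\mu\|^2+4\sigma^2\operatorname{Tr}(A_j)+\lambda\log\frac1{\pi_j\delta}.\tag{1.1}
$$
They also proved the corresponding bound in expectation.

The difficulty is to bound an exponential moment of $2\langle\xi,d\rangle-t\|d\|^2$, where $\xi=Y-\mu$, $t>0$, and $d=\hat\mu_k-\hat\mu_j$ itself depends on $\xi$. In [DRXZ14, Lemma A.1], this quantity is expanded into a linear and a quadratic form in $\xi$, which are separated by the Cauchy–Schwarz inequality. The quadratic form is then treated with a singular value decomposition, a second Cauchy–Schwarz inequality and the $\chi^2$ bound of [LM00]. The linear form needs a further spectral estimate.

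Later work keeps this expansion. Bellec [Bel18] analyzes a different $Q$-aggregate, for which he removes the trace term and the positivity assumption on the $A_j$. His deterministic argument is very short, but the stochastic one requires control of a Gaussian chaos of order two. Montuelle and Le Pennec [ML18] treat exponential weights under sub-Gaussian noise by linearizing the quadratic form with an auxiliary Gaussian vector. See [Pen26] for recent results on convex and linear aggregation.

Our observation is that the expansion is unnecessary. If $\varphi$ is the density of $\xi$, then
$$
\exp\Big(\frac{t}{2\sigma^2}\big(2\langle\xi,d\rangle-t\|d\|^2\big)\Big)=\frac{\varphi(\xi-td)}{\varphi(\xi)}.\tag{1.2}
$$
Since $\xi\mapsto\xi-td$ is affine, the expectation of (1.2) is the reciprocal of a determinant. This replaces all the estimates listed above.

The integration formula is classical: it is the finite-dimensional affine case of the transformation rule for Gaussian measures [CM45, Ram74]. Summing likelihood ratios against a prior is familiar from [BC91] and from PAC-Bayesian analysis [Cat04]. Our deterministic step is the usual one for $Q$-aggregation [DRZ12, DRXZ14], written with the gradient as in [Bel18, Section 4]. The contribution here is the use of (1.2) for data-dependent candidates.

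Section 2.1 states the main theorem and relates it to that of [DRXZ14]. Section 2.2 concerns random comparators and is not needed for the main theorem. Appendix A contains the proofs.

**Notation.** We write $[M]=\{1,\dots,M\}$, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\mathcal S_n$ for the symmetric positive semidefinite $n\times n$ matrices. The probability vectors on $[M]$ form the simplex $\Lambda_M$, and $\mathcal K(\theta,\pi)=\sum_k\theta_k\log(\theta_k/\pi_k)\ge0$ is the Kullback–Leibler divergence.

## 2. $Q$-aggregation of affine estimators

We work in the setting of [DRXZ14], whose statements we quote from the arXiv version of November 2013. Let
$$
Y=\mu+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),\qquad \hat\mu_j=A_jY+b_j\quad(j\in[M]),\tag{2.1}
$$
where $A_j\in\mathcal S_n$ and $b_j\in\mathbb R^n$ are deterministic. Put
$$
V=\max_{j\in[M]}\|A_j\|_{\rm op},\qquad C_j=4\sigma^2\operatorname{Tr}(A_j),\qquad \mu_\theta=\sum_k\theta_k\hat\mu_k .
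$$

### 2.1. Sharp oracle inequalities using a change of variables

Given $\pi\in\Lambda_M$, $\nu\in(0,1)$ and $\lambda>0$, the $Q$-aggregate is $\hat\mu^Q=\mu_{\hat\theta}$, where $\hat\theta$ minimizes over $\Lambda_M$ the function
$$
Q(\theta)=\nu\sum_k\theta_k\|Y-\hat\mu_k\|^2+(1-\nu)\|Y-\mu_\theta\|^2+\sum_k\theta_kC_k+\lambda\mathcal K(\theta,\pi).\tag{2.2}
$$
A candidate with $\pi_k=0$ receives no weight and gives a vacuous bound, so we assume that all $\pi_k>0$. The minimizer is unique by strict convexity.

**Theorem 1.** *In the model (2.1), let*
$$
t=\min\Big(\nu,\,1-\nu,\,\frac1{2V}\Big),\qquad \lambda\ge\lambda_0:=\frac{2\sigma^2}{t},
$$
*with $1/0=\infty$. For every $j\in[M]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
\|\hat\mu^Q-\mu\|^2\le\|\hat\mu_j-\mu\|^2+C_j+\lambda\log\frac1{\pi_j}+\lambda_0\log\frac1\delta.\tag{2.3}
$$
*In addition,*
$$
\mathbb E\|\hat\mu^Q-\mu\|^2\le\min_{j\in[M]}\Big\{\mathbb E\|\hat\mu_j-\mu\|^2+C_j+\lambda\log\frac1{\pi_j}\Big\}.\tag{2.4}
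$$

Theorem 1 of [DRXZ14] assumes $\lambda\ge8\sigma^2/\min(\nu,1-\nu,2/(5V))$, which implies $\lambda\ge4\lambda_0$. Hence (2.3) gives (1.1) on the whole range of that theorem, and (2.4) is its bound in expectation.

For $\nu=1/2$ and $V=1$, the threshold falls from $20\sigma^2$ to $4\sigma^2$. More generally, for $V\le1$ it equals $2\sigma^2/\min(\nu,1-\nu)$, the threshold obtained for deterministic candidates in [DRZ12, Theorem 3.1].

### 2.2. Oracle inequality with a random comparator

The deviation bound of [DRXZ14, Theorem 1] is introduced by "any $j\in[M]$, with probability at least $1-\delta$", but its display also carries a minimum over $j$. The goal set out in that paper and its proof both concern a fixed $j$, as in (1.1). The distinction matters because the losses $\|\hat\mu_j-\mu\|^2$ are random.

To place the minimum inside the event, apply (2.3) at level $\delta\pi_j$ and take a union bound. With probability at least $1-\delta$,
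$$
\|\hat\mu^Q-\mu\|^2\le\min_{j\in[M]}\Big\{\|\hat\mu_j-\mu\|^2+C_j+(\lambda+\lambda_0)\log\frac1{\pi_j}\Big\}+\lambda_0\log\frac1\delta.\tag{2.5}
$$
The coefficient $\lambda+\lambda_0$ cannot be lowered in general.

**Theorem 2.** *Let $\sigma=1$ and $\nu=1/2$, fix $\lambda>0$, and let $\pi$ be uniform. There are instances of (2.1), indexed by even $M\to\infty$, with $V=1$ (so that $\lambda_0=4$) and all $C_j\le4$, such that*
$$
\|\hat\mu^Q-\mu\|^2-\min_{j\in[M]}\|\hat\mu_j-\mu\|^2\ge\big(\lambda+4-o_{\mathbb P}(1)\big)\log M .
$$

Taking $\lambda=20$ shows that (1.1) with a minimum inside the event is false, even under the hypotheses of [DRXZ14]. For any fixed $\delta$, it fails with probability tending to one. The fixed-$j$ reading is therefore the correct one. The applications of that theorem in [DRXZ14] use a deterministic index and are unaffected.

## Appendix A. Proofs of the theorems

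The noise distribution enters the proof of Theorem 1 through one integral.

**Lemma A.1.** *Let $A,A'\in\mathcal S_n$, $v\in\mathbb R^n$ and $t>0$, with $t\|A\|_{\rm op}\le1/2$. Then $d=(A-A')\xi+v$ satisfies*
$$
\mathbb E\exp\Big(\frac t{2\sigma^2}\big(2\langle\xi,d\rangle-t\|d\|^2\big)\Big)=\frac1{\det(I_n-tA+tA')}\le e^{2t\operatorname{Tr}(A)}.
$$

*Proof.* Let $T=I_n-tA+tA'$, so that $T\succeq I_n-tA\succ0$. By (1.2), the expectation is
$$
\int_{\mathbb R^n}\varphi(Tx-tv)\,\mathrm dx=\frac1{\det T}.
$$
The eigenvalues of $tA$ lie in $[0,1/2]$, where $1-a\ge e^{-2a}$. Thus $\det T\ge\det(I_n-tA)\ge e^{-2t\operatorname{Tr}(A)}$. ∎

### A.1. Proof of Theorem 1

Fix $j$ and let
$$
X=\|\hat\mu^Q-\mu\|^2-\|\hat\mu_j-\mu\|^2-C_j-\lambda\log\frac1{\pi_j}.
$$
It suffices to prove $\mathbb Ee^{X/\lambda_0}\le1$. Markov's inequality then gives (2.3), and Jensen's inequality gives (2.4). Write $\theta=\hat\theta$ and
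$$
d_k=\hat\mu_k-\hat\mu_j,\qquad \bar d=\sum_k\theta_kd_k=\hat\mu^Q-\hat\mu_j,\qquad S=\sum_k\theta_k\|d_k\|^2\ge\|\bar d\|^2 .
$$

Since $x\log x$ has slope $-\infty$ at $0$, all $\theta_k$ are positive. The partial derivatives
$$
\partial_kQ(\theta)=\nu\|Y-\hat\mu_k\|^2-2(1-\nu)\langle Y-\hat\mu^Q,\hat\mu_k\rangle+C_k+\lambda\log\frac{\theta_k}{\pi_k}+\lambda
$$
are therefore all equal. The equation $\partial_kQ(\theta)=\partial_jQ(\theta)$ reads
$$
2\langle Y-\hat\mu_j,d_k\rangle=\nu\|d_k\|^2+2(1-\nu)\langle\bar d,d_k\rangle+C_k-C_j+\lambda\log\frac{\theta_k\pi_j}{\pi_k\theta_j}.\tag{A.1}
$$
Average (A.1) with weights $\theta_k$ and substitute the result into
$$
\|\hat\mu^Q-\mu\|^2-\|\hat\mu_j-\mu\|^2=\|\bar d\|^2+2\langle\xi,\bar d\rangle-2\langle Y-\hat\mu_j,\bar d\rangle .
$$
This gives
$$
X=2\langle\xi,\bar d\rangle-\nu\big(S-\|\bar d\|^2\big)-(1-\nu)\|\bar d\|^2-\sum_k\theta_kC_k-\lambda\mathcal K(\theta,\pi)+\lambda\log\theta_j .
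$$
As $\nu\ge t$, $1-\nu\ge t$, $\lambda\ge\lambda_0$ and $\theta_j\le1$, we obtain
$$
X\le\sum_k\theta_kZ_k-\lambda_0\mathcal K(\theta,\pi),\qquad Z_k:=2\langle\xi,d_k\rangle-t\|d_k\|^2-C_k .
$$
By convexity of the exponential,
$$
e^{X/\lambda_0}\le\exp\Big(\sum_k\theta_k\Big[\frac{Z_k}{\lambda_0}+\log\frac{\pi_k}{\theta_k}\Big]\Big)\le\sum_k\pi_ke^{Z_k/\lambda_0}.
$$
Finally, $d_k$ is $(A_k-A_j)\xi$ plus a deterministic vector, $1/\lambda_0=t/(2\sigma^2)$, and $C_k/\lambda_0=2t\operatorname{Tr}(A_k)$. Lemma A.1 gives $\mathbb Ee^{Z_k/\lambda_0}\le1$ for every $k$, so $\mathbb Ee^{X/\lambda_0}\le1$. ∎

### A.2. Proof of Theorem 2

Let $M=2m$ with $m\ge2$, $n=m+1$ and $\tau=\sqrt{2\log m}$. Take $\mu=(s,\dots,s,h)$, where
$$
2s=(\lambda+3)\tau,\qquad 2h=\Big(\frac{5\lambda}2+12\Big)\tau^2-3\tau .
$$
With $e_1,\dots,e_n$ the canonical basis, define
$$
\hat\mu_k=e_n+u_ke_k,\quad u_k=Y_k-s-3\tau=\xi_k-3\tau\quad(k\le m),\qquad \hat\mu_k=0\quad(k>m).
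$$
Each $A_k$ is $e_ke_k^\top$ or $0$, so $V=1$ and $C_k\le4$. We use two standard facts about Gaussian maxima: the event $E=\{\max_{i\le n}|\xi_i|\le\tau\}$ has probability tending to one, and $\max_{k\le m}\xi_k/\tau\to1$ in probability.

We first show that the aggregate gains almost nothing over the zero candidates. Some $j>m$ has $\hat\theta_j\le1/m$. Apply (A.1), which holds for every $Y$ and every $\lambda>0$, with this $j$. All inner products between candidates are nonnegative, so $\langle\bar d,d_k\rangle\ge0$. On $E$, for $k\le m$,
$$
\begin{aligned}
\lambda\log(m\hat\theta_k)&\le2\langle Y,\hat\mu_k\rangle-\tfrac12u_k^2\\
&=2h+2\xi_n+\lambda\tau(\xi_k-3\tau)+\tfrac32(\xi_k^2-9\tau^2)\\
&\le\lambda\big(\tau\xi_k-\tau^2/2\big)-\tau .
\end{aligned}
$$
Since $\mathbb Ee^{\tau\xi_k-\tau^2/2}=1$, the total weight $w=\sum_{k\le m}\hat\theta_k$ satisfies $\mathbb E[w\mathbf 1_E]\le e^{-\tau/\lambda}$. As $h=O(\tau^2)$, it follows that $hw=o_{\mathbb P}(1)$. On $E$ we have $u_k<0$, hence $\langle\mu,\hat\mu_k\rangle\le h$ for $k\le m$, and
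$$
\|\hat\mu^Q-\mu\|^2\ge\|\mu\|^2-2hw=\|\mu\|^2-o_{\mathbb P}(1).\tag{A.2}
$$

Now let $k\le m$ maximize $\xi_k$. Then $u_k=-(2+o_{\mathbb P}(1))\tau$, and
$$
\|\mu\|^2-\|\hat\mu_k-\mu\|^2=2h+2su_k-u_k^2-1=\Big(\frac\lambda2+2+o_{\mathbb P}(1)\Big)\tau^2.\tag{A.3}
$$
Since $\tau^2\sim2\log M$, adding (A.2) and (A.3) proves the theorem. ∎
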